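\documentclass[11pt]{article}
\usepackage{amsfonts,latexsym,amssymb,amsmath}
\newenvironment{proof}{\par\noindent\emph{Proof.}\ }{\hfill$\Box$\par}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\D}[1]{\langle #1\rangle}
\begin{document}
\title{A Short Proof of Kitaev's Classification\\
of the Divisor Types of $R_4(3)$-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Kitaev showed that the rational functions which produce algebraic solutions of the
sixth Painlev\'e equation through $RS$-transformations fall into eight divisor types.
We derive this list from the Riemann--Hurwitz formula in a few lines, without bounding
the degree or examining any individual covering.
\vspace{18pt}\\
{\bf Short title}: Divisor Types of $R_4(3)$-Functions
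\end{abstract}

\section{Introduction}
\label{sec:intro}
An $RS$-transformation of a linear ODE consists of a rational change of the independent
variable followed by a Schlesinger transformation. Applied to a hypergeometric equation,
a suitable one-parameter family of these transformations gives an isomonodromic family
of Fuchsian systems with four singular points, and hence an algebraic solution of the
sixth Painlev\'e equation. The method was developed by A.~V.~Kitaev \cite{K1,K2} and
by F.~V.~Andreev and Kitaev \cite{AK}. The rational functions to which it applies are
called {\it $R_4(3)$-functions}.

The use of such coverings goes back to F.~Klein and R.~Fuchs; the history is told in
\cite{K3}. Ch.~Doran \cite[Corollary~4.6]{Do} listed the ramification patterns that
arise from hyperbolic arithmetic triangle groups (see the account in
\cite[Section~5]{B}). Kitaev \cite[Theorem~2.1]{K3} then attached to every
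$R_4(3)$-function a triple of integers, its {\it divisor type}, and proved that the
triple belongs to a list with eight entries. His proof substitutes four families of
unwanted triples into a ``master inequality''. Three of these families admit solutions
of small degree. These solutions are enumerated and lead to six ramification patterns,
which are then treated one at a time.

The closest later argument is due to K.~Diarra \cite[Section~3]{Di}, who considered
hyperbolic triples for Garnier systems. He bounds the degree by means of the orbifold
Euler characteristic, separates cases by comparing the degree with the divisors, solves
a quadratic inequality, and tests the remaining degrees against an identity involving
integer parts. When adapted to four singular points, his bound still admits the triple
$(2,3,9)$ in degrees $9$ and $10$, so a further test is needed there too. Degree
bounds are also the starting point of the related enumeration by M.~van Hoeij and
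V.~J.~Kunwar \cite{HK}.

In this note we eliminate the degree at the outset and work with the numbers of apparent
points in the three fibres. Weighted by these numbers, the mean of all three divisors
is less than $3$, and the mean of the two largest is at most $4$. One more substitution
gives the bound $8$, and the triples that remain are exactly those of Kitaev's list.
The ingredients are known: the count of points is \cite[Proposition~2.1]{K2}, which we
reprove, and our first step, that the least divisor equals $2$, is also the first step
in \cite{K3}. What we contribute is the remainder of the argument, which replaces the
enumeration.

The definitions and the complete proof are in Section~\ref{sec:main}.
Sections~\ref{sec:D7} and~\ref{sec:D8} are not needed for the theorem. They show that the
same inequalities also give the ramification patterns for the two hyperbolic divisor
types, that is, Propositions~3.1 and~4.1 of \cite{K3}.

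\section{Divisor Types of $R_4(3)$-Functions}
\label{sec:main}
We use the terminology of \cite{K3}. Consider a rational function
$f:\mathbb{CP}^1\to\mathbb{CP}^1$ of degree $n$ which has exactly one critical point
outside the fibres over $0$, $1$, $\infty$, this point being of multiplicity $2$.
The multiplicities of the points in each of the three fibres form a partition of $n$,
called a {\it box}. The three boxes make up the {\it $R$-type} of $f$, written
$R(\ldots|\ldots|\ldots)$.

Mark four points in the union of the three fibres. Call them {\it nonapparent}, and call
all other points of these fibres {\it apparent}. We say that $f$ is an
{\it $R_4(3)$-function} if the marking can be chosen so that, for each $k=0,1,\infty$,
the multiplicities of the apparent points over $k$ have a common divisor $m_k\geq2$.
No condition is placed on the multiplicities of the marked points, and it will not matter
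whether $m_k$ is the greatest common divisor. After permuting $0$, $1$, $\infty$ by a
M\"obius transformation we have
$$
2\leq m_0\leq m_1\leq m_\infty .
$$
The triple $\D{m_0,m_1,m_\infty}$ is the {\it divisor type}, or {\it $D$-type}, of $f$
with the given marking.

\begin{remark}
\label{rem:convention}
{\rm A fibre without apparent points imposes no condition on its divisor. For example,
$\lambda^2/(2\lambda^2-1)$ has $R$-type $R(2|1+1|1+1)$, and two of its divisors are
arbitrary. As in \cite{K3}, the classification is therefore understood with the freedom to
choose the divisors of such fibres. We make the choice once, before ordering the fibres:
{\it a fibre without apparent points is given the divisor $2$.}}
\end{remark}

\begin{theorem}[Kitaev]
\label{thm:main}
For every $R_4(3)$-function and every marking as above, the $D$-type is one of
\begin{gather*}
\D{2,2,m}\quad(m\geq2),\qquad \D{2,4,4},\\
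\D{2,3,3},\quad\D{2,3,4},\quad\D{2,3,5},\quad\D{2,3,6},\quad\D{2,3,7},\quad\D{2,3,8}.
\end{gather*}
\end{theorem}
\begin{proof}
Let $a$, $b$, $c$ be the numbers of apparent points over $0$, $1$, $\infty$. The three
fibres contain $a+b+c+4$ points of total multiplicity $3n$. So the Riemann--Hurwitz formula
reads $2n-2=3n-(a+b+c+4)+1$, that is,
\begin{equation}
\label{eq:n}
n=a+b+c+1.
\end{equation}
The nonapparent points contribute at least $4$ to the total multiplicity, whence
\begin{equation}
\label{eq:three}
m_0a+m_1b+m_\infty c\leq 3n-4=3(a+b+c)-1.
\end{equation}
Thus the divisors cannot all be at least $3$, and $m_0=2$. The fibre over $0$ gives
$2a\leq n$, which means $a\leq b+c+1$. Inequality~(\ref{eq:three}) now yields
\begin{equation}
\label{eq:four}
m_1b+m_\infty c\leq 3(b+c)+a-1\leq4(b+c).
\end{equation}

If $m_1=2$, the $D$-type is in the list. Otherwise $m_\infty>2$, so $c\geq1$ by
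Remark~\ref{rem:convention}. If $m_1\geq4$, then (\ref{eq:four}) forces $m_\infty=4$, and
the $D$-type is $\D{2,4,4}$. If $m_1=3$, the fibre over $1$ gives
$3b\leq n\leq2(b+c+1)$. Together with (\ref{eq:four}) this shows that
\begin{equation}
\label{eq:eight}
(m_\infty-4)c\leq b\leq2c+2\leq4c,
\end{equation}
and so $m_\infty\leq8$.
\end{proof}

\begin{remark}
{\rm The particular choice made in Remark~\ref{rem:convention} is only a convenience.
Suppose that the fibres without apparent points carry arbitrary divisors $\geq2$, and
order the fibres accordingly. The equality $m_0=2$ and Inequality~(\ref{eq:four}) still
hold, and for $c\geq1$ so does the whole proof. If $c=0$ and $b\geq1$, then
(\ref{eq:four}) gives $m_1\leq4$, and lowering the free divisor $m_\infty$ to $m_1$
produces $\D{2,2,2}$, $\D{2,3,3}$ or $\D{2,4,4}$. If $b=c=0$, both $m_1$ and $m_\infty$
are free. Hence the list can always be reached without reordering the fibres.}
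\end{remark}

\section{Classification of $R$-Types of $D$-Type $\D{2,3,7}$}
\label{sec:D7}
We start with two observations about the $D$-type $\D{2,3,m}$ with $m=7$ or $8$. Recall that
$c\geq1$ for these types, by Remark~\ref{rem:convention}.

First, put $d=n-2a=b+c+1-a\geq0$. Substituting $a=b+c+1-d$ into (\ref{eq:three}) and into
$3b\leq n$, we obtain a sharper form of (\ref{eq:eight}):
$$
(m-4)c+d\leq b\leq2c+2-d.
$$
Hence $2d\leq2-(m-6)c<2$, so $d=0$. The fibre over $0$ therefore consists of apparent points
of multiplicity $2$, and
\begin{equation}
\label{eq:bc}
n=2(b+c+1),\qquad (m-4)c\leq b\leq2c+2.
\end{equation}

Second, call $n-3b$ and $n-mc$ the {\it remainders} of the fibres over $1$ and $\infty$.
Suppose that the remainder of a fibre is less than its divisor. Then no apparent multiplicity
in that fibre can reach twice the divisor. So all of them equal the divisor, and the
remainder is the sum of the nonapparent multiplicities in the fibre.

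Below, the boxes are written in order of increasing divisor.

\begin{proposition}
\label{prop:237}
An $R_4(3)$-function of $D$-type $\D{2,3,7}$ has one of the following $R$-types:
\begin{align*}
n&=10:\quad R(\underbrace{2+\ldots+2}_5|3+3+3+1|7+1+1+1),\\
n&=12:\quad R(\underbrace{2+\ldots+2}_6|\underbrace{3+\ldots+3}_4|7+2+1+1+1),\\
n&=18:\quad R(\underbrace{2+\ldots+2}_9|\underbrace{3+\ldots+3}_6|7+7+1+1+1+1).
\end{align*}
\end{proposition}
\begin{proof}
By (\ref{eq:bc}) we have $3c\leq b\leq2c+2$, so $(b,c)$ is $(3,1)$, $(4,1)$ or $(6,2)$.
The corresponding degrees are $10$, $12$, $18$, and the pairs of remainders are $(1,3)$,
$(0,5)$, $(0,4)$. Each remainder is less than its divisor, so the remainders are shared
among the four nonapparent points. This determines the boxes, because $4$ and $5$ each have
only one partition into four parts.
\end{proof}

\section{Classification of $R$-Types of $D$-Type $\D{2,3,8}$}
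\label{sec:D8}
\begin{proposition}
\label{prop:238}
An $R_4(3)$-function of $D$-type $\D{2,3,8}$ has degree $12$ and $R$-type
$$
R(\underbrace{2+\ldots+2}_6|\underbrace{3+\ldots+3}_4|8+1+1+1+1).
$$
\end{proposition}
\begin{proof}
Now (\ref{eq:bc}) gives $4c\leq b\leq2c+2$, so $c=1$, $b=4$ and $n=12$. The remainders
are $0$ and $4$. Hence the four nonapparent points lie over $\infty$ and have
multiplicity~$1$.
\end{proof}

\begin{remark}
{\rm Rational functions with each of the four $R$-types of Propositions~\ref{prop:237}
and~\ref{prop:238} are constructed in \cite{K2,K3}; see also \cite{VK} for the resulting
solutions of the sixth Painlev\'e equation. In particular, the bound $8$ obtained from
(\ref{eq:eight}) is attained.}
\end{remark}

\end{document}
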